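\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tcolorbox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtcolorbox{lesson}{colback=blue!8,colframe=blue!70,fontupper=\itshape}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tp}{^{\mathsf T}}

\title{\bf The tree of the Bunch--Davies state:\\
Beyond three replicas and beyond ultrametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A main link between cosmology and disordered systems is the claim that the
late-time configurations of a light field in de Sitter space are organised
ultrametrically, as the states of a spin glass are. The evidence is the
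conditional distribution of distances among three replicas. We treat any number
$n$ of replicas of a free field, in any dimension, keeping the exact sum over
modes. We first determine the joint density of all distances, up to constant
factors, throughout the region where replicas are close. For a massless field we
then prove that, when $n-1$ distances connecting the replicas are fixed to be
suitably small, all the others concentrate on explicit values, with a doubly
exponentially small probability of failure. These values form an additive tree
metric, in which the length of a branch is its duration divided by its number of
descendants. This metric is ultrametric for $n=3$, which proves the prediction of
Anninos and Denef. It violates ultrametricity on an open set of data for $n=4$,
and for almost all data for $n\geq5$. The ultrametric that survives is given by
the merging heights of Ward's clustering. For massive fields with $0<\Delta<d/4$
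we find a sharp threshold for isosceles triangles, independent of mass and
dimension.
\end{abstract}

\tableofcontents

\section{Background and motivation}

An accelerating universe keeps pushing fluctuations of light fields outside the
horizon, where they freeze. The late-time wave-function therefore describes a
large collection of configurations, each recording a history of such events. The
\emph{Disordered Universe} programme \cite{DU} proposes to study this collection
with tools from spin glasses. Its most concrete statement in this direction
(Sections 1 and 3 of \cite{DU}; see also \cite{Lect}) is that the configurations
are organised \emph{ultrametrically}: in every triangle the two longest sides are
equal, as for the states of a mean-field spin glass \cite{MPV}.

The statement goes back to Anninos and Denef \cite{AD}. They drew three independent
configurations, or \emph{replicas}, of a massless scalar and computed the
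generating function of their mean square displacements. They inverted it by a
saddle point approximation, also replacing the mode sum by an integral for $d>1$.
They found that if two distances are given, and one is well below average, the
third peaks on the larger of the two. Roberts and Stanford \cite{RS} found that a
preference for isosceles triangles persists for massive fields with $\Delta<d/4$,
and that the distributions are Gaussian beyond this point. Shaghoulian \cite{Sh}
extended the analysis to FRW cosmologies, Benna \cite{Be} computed the triple
distribution of a different overlap in dS$_2$, and \"Onem and \c{S}eng\"or
\cite{OS} revisited the role of the zero modes. To our knowledge, all these results
concern at most three replicas.\footnote{Ref.~\cite{DU} cites one further work from
2026 in this context (under the key \texttt{Benincasa:2026bcl}), which we have not
been able to consult.}

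In a spin glass three replicas are enough, because the distribution is
\emph{supported} on ultrametric triangles. In de Sitter space the property is only
conditional, and information about a fourth replica can change the shape of a
triangle. \emph{Is there really a tree, and is it ultrametric?} We show that there
is a tree, and that in general it is not ultrametric. Specifically, we obtain
\begin{itemize}
\item two-sided bounds on the joint density of distances for all $n$, with no
saddle point or continuum approximation (Theorem~\ref{th:dens});
\item for massless fields, concentration on an explicit additive tree metric
(Theorems~\ref{th:tree} and~\ref{th:graph}), the failure of ultrametricity from
four replicas on (Corollary~\ref{co:um}), and an observable that reads off the
tree (Corollary~\ref{co:ward});
\item for massive fields, a variational principle for all $n$ and the exact range
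in which triangles are isosceles (Theorem~\ref{th:mass}).
\end{itemize}

\begin{lesson}
Three replicas cannot tell an ultrametric tree from a more general one. Four
replicas can, and the Bunch--Davies state chooses the more general one.
\end{lesson}

\section{From replicas to a random matrix}\label{sec:mat}

We use the setting of \cite{AD,RS}: a free scalar in the flat slicing of
dS$_{d+1}$, on a comoving torus of side $L$, with the zero mode removed. Its
late-time fall-off exponent is $\Delta$, with $0\le\Delta<d/4$. For replicas
$\phi_1,\dots,\phi_n$ drawn independently from $|\Psi|^2$, the renormalised mean
square displacement is
\begin{equation}
\delta_{ab}=D_{ab}-\langle D_{ab}\rangle,\qquad
D_{ab}=L^{-d}\!\int d^dx\,(\phi_a-\phi_b)^2 .
\end{equation}
At late times, after an overall rescaling, there is one real Gaussian mode for each
lattice momentum $k\neq0$, with variance proportional to $|k|^{2\Delta-d}$. List
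these variances as $\lambda_1\ge\lambda_2\ge\dots$. A ball of radius $R$ contains
$\omega_dR^d+O(R^{d-1})$ lattice points, so in suitable units
\begin{equation}\label{eq:spec}
\lambda_j=j^{-\alpha}\big(1+O(j^{-1/d})\big),\qquad
\alpha=1-\frac{2\Delta}{d}\in(\tfrac12,1].
\end{equation}
Nothing else about the spectrum will be used. In particular
$\sum\lambda_j=\infty$ and $\sum\lambda_j^2<\infty$. The late-time limit of the
distances is
\begin{equation}
\delta_{ab}=\sum_j\lambda_j\big[(\xi_{ja}-\xi_{jb})^2-2\big],
\end{equation}
with independent standard normal variables $\xi_{ja}$. This limit is taken before
any other. It is convenient to use the \emph{proximities} $t_{ab}=-\delta_{ab}/2$,
which are large when two replicas are close. For a massless field in dS$_4$ the
unit is $H^2/12\pi^2$, the variance accumulated in a third of an e-fold.

Let $n\ge3$ and $m=n-1$. Let $V\subset\mathbb R^n$ be the $m$-dimensional space of
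vectors whose components sum to zero, and $\Id$ the identity on $V$. Write
$\mathbf 1_A$ for the indicator vector of a set $A$ of replicas, and put
$u_{ab}=(\mathbf 1_a-\mathbf 1_b)/\sqrt2$. Projecting each $\xi_j$ on $V$, we have
\begin{equation}\label{eq:Y}
t_{ab}=u_{ab}\tp Y u_{ab},\qquad Y=\sum_j\lambda_j\big(\Id-\xi_j\xi_j\tp\big).
\end{equation}
The $n(n-1)/2$ proximities are linear coordinates on the symmetric operators on
$V$. The law of $Y$ is invariant under conjugation by $O(m)$, which is a much
larger group than the permutations of the replicas.

This symmetry shows that conditioning is unavoidable. For $n=3$, a rotation by
$\pi/2$ sends $Y$ to $(\Tr Y)\Id-Y$, and so exchanges long and short sides. Without
conditioning, the two longest sides are therefore closer to each other than the
two shortest with probability exactly $1/2$.

Throughout, $\|\cdot\|$ is the Frobenius norm, and $Y=Y_+-Y_-$ is the splitting
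into positive and negative parts. The positive constants $c,C$ may change from line
to line and depend only on $n$ and on the spectrum. The symbol $\asymp$ means
equality up to such constant factors.

For $S\ge0$, Gaussian integration gives
\begin{equation}\label{eq:K}
\big\langle e^{\Tr SY}\big\rangle=e^{\Tr K(S)},\qquad
K(s)=\sum_j\Big[\lambda_js-\tfrac12\log(1+2\lambda_js)\Big].
\end{equation}
For $n=3$ this is Eq.~(4.8) of \cite{AD}. With
$v_j(s)=\lambda_j/(1+2\lambda_js)$ we have
\begin{equation}
K'(s)=\sum_j\big[\lambda_j-v_j(s)\big],\qquad K''(s)=2\sum_jv_j(s)^2 .
\end{equation}
Thus $K'$ is an increasing bijection of $[0,\infty)$. Let $s(y)$ be its inverse,
extended by $s(y)=0$ for $y<0$, and define
\begin{equation}
I(y)=y\,s(y)-K(s(y)),\qquad\text{so that}\quad I'(y)=s(y).
\end{equation}

\begin{theorem}\label{th:dens}
The matrix $Y$ has a continuous, strictly positive density $\cP$ with respect to
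$\prod_{k\le l}dY_{kl}$. At a matrix with eigenvalues $y_1,\dots,y_m$, put
$s_k=s(y_k)$ and
\begin{equation}\label{eq:sig}
\sigma_{kl}^2=\sum_jv_j(s_k)v_j(s_l)\quad(k<l),\qquad
\sigma_{kk}^2=2\sum_jv_j(s_k)^2 .
\end{equation}
Then, for every $Y$,
\begin{equation}\label{eq:dens}
c\,e^{-\Tr Y_-/2\lambda_n}\;\le\;\cP(Y)\,e^{\Tr I(Y)}\prod_{k\le l}\sigma_{kl}
\;\le\;C .
\end{equation}
The middle expression tends to $(2\pi)^{-m(m+1)/4}$ when all the $y_k$ tend to
$+\infty$, at arbitrary relative rates.
\end{theorem}

The proof is in Appendix~\ref{app}. It follows the classical method of exponential
tilting and local limit theorems, used for lower tails of scalar random series in
\cite{Li}; a related matrix law appears in \cite{NZ}. What we need in addition is
uniformity when the $s_k$ live on very different scales.

Since $c(1+\max_k s_k)^{-1}\le\sigma_{kl}\le C$, the theorem implies
\begin{equation}\label{eq:logP}
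\big|\log\cP(Y)+\Tr I(Y)\big|\le C\big[1+\Tr Y_-+\log(1+\max_ks_k)\big].
\end{equation}
All conditional laws below are defined by restricting $\cP$ and normalising.

\begin{lesson}
The distances among $n$ replicas form one rotation-invariant random matrix. The
cost of bringing replicas together is a sum over its eigenvalues, not over pairs of
replicas.
\end{lesson}

\section{Growing the tree}\label{sec:tree}

In this section and the next, $\Delta=0$. \emph{If we know enough distances to
connect all the replicas, what are the others?}

Let $G$ be a tree with vertex set $\{1,\dots,n\}$; its edges are the pairs whose
distance is known. The vectors $u_e$, $e\in G$, form a basis of $V$. Give each edge
a real \emph{height} $h_e$. The \emph{clusters} at level $\theta$ are the connected
components of the graph made of the edges with $h_e>\theta$. Let $n_a(\theta)$ be
the size of the cluster containing $a$. As $\theta$ decreases the clusters merge,
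forming a genealogical tree. Replicas $a$ and $b$ meet at the height $h_{ab}$ equal
to the minimum of $h_e$ along the path joining them in $G$.

Let $\Pi_\theta$ be the orthogonal projector on the span of the $u_e$ with
$h_e>\theta$. For any $\Theta\ge\max_eh_e$, define
\begin{equation}\label{eq:YG}
Y_G(h)=\Theta\,\Id-\int_{-\infty}^{\Theta}(\Id-\Pi_\theta)\,d\theta ,
\end{equation}
which does not depend on $\Theta$. Equivalently, if
$h_{e_1}\ge\dots\ge h_{e_m}$ and $\Pi_{(k)}$ projects on the span of
$u_{e_1},\dots,u_{e_k}$,
\begin{equation}\label{eq:YG2}
Y_G(h)=h_{e_m}\Id+\sum_{k<m}(h_{e_k}-h_{e_{k+1}})\,\Pi_{(k)} .
\end{equation}
The eigenvalues of $Y_G(h)$ are the heights.

On $V$, the operator $\Id-\Pi_\theta$ averages a vector over each cluster. Hence
$u_{ab}\tp(\Id-\Pi_\theta)u_{ab}$ vanishes if $a,b$ are in the same cluster, and
equals $\frac12(1/n_a+1/n_b)$ otherwise. The distances encoded in $Y_G(h)$ are
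therefore
\begin{equation}\label{eq:metric}
\boxed{\;\delta^\star_{ab}=-2t^\star_{ab}=-2\Theta+\int_{h_{ab}}^{\Theta}
\left(\frac1{n_a(\theta)}+\frac1{n_b(\theta)}\right)d\theta\; }
\end{equation}
Up to a common constant, this is the length of the path from $a$ to $b$ in the
genealogical tree, \emph{when each branch has length equal to its duration divided
by its number of descendants}. It is thus an additive tree metric, and it obeys the
four-point condition \cite{Bu}: for distinct $a,b,a',b'$, the two largest of
\begin{equation}\label{eq:4pt}
\delta^\star_{ab}+\delta^\star_{a'b'},\qquad
\delta^\star_{aa'}+\delta^\star_{bb'},\qquad
\delta^\star_{ab'}+\delta^\star_{ba'}
\end{equation}
are equal.

The following picture is only a guide, and is not used in the proofs. Anninos and
Denef explained ultrametricity by replicas sharing their long modes and then
drifting apart at a steady rate. However, if $n_a$ independent replicas are
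required to agree on a mode, their common value has variance $\lambda_j/n_a$. A
large cluster drifts more slowly than a small one.

The known distances determine the heights.

\begin{lemma}\label{le:Phi}
The map $\Phi:h\mapsto(t^\star_e)_{e\in G}$ is a piecewise linear bijection of
$\mathbb R^m$, homogeneous of degree one. The maps $\Phi$, $\Phi^{-1}$ and
$h\mapsto Y_G(h)$ are Lipschitz. Moreover $\max_eh_e=\max_et^\star_e=:\Theta_0$,
and
\begin{equation}\label{eq:hlow}
h_e\ge\Theta_0-\tfrac n2(\Theta_0-t^\star_e).
\end{equation}
\end{lemma}

\begin{proof}
Given $(t_e)$, start from singletons at $\theta=\Theta=\max_et_e$ and lower
$\theta$. For each edge $e=ab$ not yet used, monitor the quantity
$\Theta-\frac12\int_\theta^\Theta(1/n_a+1/n_b)$. When it reaches $t_e$, set
$h_e=\theta$ and merge the two clusters. The endpoints of an unused edge lie in
different clusters, so the monitored quantity decreases at a rate of at least
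$2/n$. Every edge is therefore eventually used, and $\Phi(h)=t$. The same rate
bound gives \eqref{eq:hlow}.

Suppose $h\ne h'$. Let $\theta_0$ be the largest height, in either list, of an edge
on which the lists differ; say $\theta_0=h_e>h'_e$, with $e=ab$. The two cluster
structures agree above $\theta_0$. Hence
$\Phi(h)_e-\Phi(h')_e=\frac12\int_{h'_e}^{\theta_0}(1/n'_a+1/n'_b)>0$, and $\Phi$
is injective.

By \eqref{eq:YG2}, $Y_G$ and $\Phi$ are linear on each of the finitely many closed
cones in which the order of the heights is fixed. Then $\Phi^{-1}$ is linear on
their images, which are closed convex cones covering $\mathbb R^m$. Cutting a
segment into its intersections with these cones gives the Lipschitz bounds.
\end{proof}

\begin{theorem}\label{th:tree}
Let $G$ be a tree on the $n$ replicas and $t\in\mathbb R^m$. Put $h=\Phi^{-1}(t)$
and $T=1+\max_e|t_e|$. Let $h_*$ be the second smallest height, and $g\ge0$ the
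smallest difference between the heights of two edges. Conditionally on the
proximities along $G$ being equal to $t$, and for every $0<\varepsilon\le1$,
\begin{equation}\label{eq:main}
\Prob\Big(\|Y-Y_G(h)\|>\varepsilon+C(1+g)e^{-g}\Big)\le
\exp\Big(CT-c\,\varepsilon^2\,\frac{e^{h_*}}{T}\Big).
\end{equation}
\end{theorem}

To read this bound, scale the data as $t=R\tau$ with $R\to\infty$, where $\tau$ has
positive second smallest height. By \eqref{eq:hlow} this includes all positive data
with $\min\tau_e>(1-2/n)\max\tau_e$. The distances then differ from
\eqref{eq:metric} by $O(1)$, except with a probability that is doubly exponentially
small in $R$. If the heights are distinct, the difference is itself exponentially
small in $R$.

One could suspect that a tree comes out only because the tree $G$ was put in. This
is not so. We may impose closeness along any connected graph, for instance on all
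pairs, with thresholds that have no tree structure.

\begin{theorem}\label{th:graph}
Let $G$ be any connected graph on the replicas, let $T\geq1$, and let
$\tau_e\in[(1-1/n)T,\,T]$ for $e\in G$. There are a spanning tree $G'\subset G$ and
heights $h$, depending only on $G$ and $\tau$, such that
\begin{equation}
\Prob\Big(\|Y-Y_{G'}(h)\|>C\;\Big|\;t_e\ge\tau_e\ \text{for all }e\in G\Big)
\le\exp\big(CT-c\,e^{T/2}\big).
\end{equation}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. We first draw their
consequences. In terms of proximities, ultrametricity says that the two smallest
values in every triangle are equal.

\begin{corollary}\label{co:um}
The limiting distances of Theorem~\ref{th:tree} have the following properties.
\begin{enumerate}
\item[(i)] For $n=3$, given $t_{12}\ge t_{23}$, one has $t^\star_{13}=t_{23}$,
$h_*=t_{12}$ and $g=\frac43(t_{12}-t_{23})$.
\item[(ii)] For $n=4$, given $t_{12}>t_{23}>t_{34}>0$, one has $h_*\ge t_{34}$ and
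\begin{equation}\label{eq:four}
t^\star_{13}=t_{23},\qquad
t^\star_{14}=t^\star_{24}=\min\Big\{t_{23},\;t_{34}+\tfrac13(t_{12}-t_{23})\Big\}.
\end{equation}
Ultrametricity would require $t^\star_{24}=t_{34}$, so it fails for all such data.
\item[(iii)] For $n\ge5$ and any $G$, some triangle has three different sides,
unless $t$ lies in a finite union of hyperplanes.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and (ii) the edge $12$ is used first, at height $t_{12}$. Then
$n_1\equiv n_2$, so $t^\star_{1a}=t^\star_{2a}$ for every $a>2$. If no other merger
intervenes, the edge $23$ is used at the height $\beta$ given by
$t_{23}=t_{12}-\frac34(t_{12}-\beta)$, that is $\beta=(4t_{23}-t_{12})/3$. This
proves (i).

In (ii), the second merger is at height $\max\{\beta,t_{34}\}$. If
$t_{34}\ge\beta$, it is the edge $34$. Then $n_3\equiv n_4$, and all four
proximities between $\{1,2\}$ and $\{3,4\}$ equal $t_{23}$. If $t_{34}<\beta$, it
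is the edge $23$, and \eqref{eq:metric} gives
\begin{equation*}
t^\star_{24}-t_{34}=\tfrac12\int_\beta^{t_{12}}\big(1-\tfrac12\big)d\theta
=\tfrac13(t_{12}-t_{23}).
\end{equation*}
The condition $t_{34}\ge\beta$ is equivalent to
$t_{23}\le t_{34}+\frac13(t_{12}-t_{23})$, which gives \eqref{eq:four}.

For (iii), we may assume the heights distinct. Consider the first merger that
creates a cluster with at least three elements. It joins clusters $A,B$ with
$|A|=2$ and $|B|\le2$. Since $n\ge5$, there is a replica $z$ outside $A\cup B$.
Take $a\in A$ and $b\in B$. Let $h_A,h_B$ be the heights at which $A,B$ were
formed, with $h_B:=h_{ab}$ if $|B|=1$. By \eqref{eq:metric},
$\delta^\star_{az}-\delta^\star_{bz}=\frac12(h_B-h_A)\ne0$. For a fixed order of
the heights, $\delta^\star_{az}-\delta^\star_{ab}$ and
$\delta^\star_{bz}-\delta^\star_{ab}$ are linear in $h$, with a non-zero
coefficient of $h_{az}$. They vanish only on hyperplanes, and $\Phi$ is piecewise
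linear.
\end{proof}

Part (i), with Theorem~\ref{th:tree}, proves the prediction of \cite{AD} in every
dimension and bounds its error. Part (ii) shows that it does not extend. For
$(t_{12},t_{23},t_{34})=(3R,2R,R)$, ultrametricity predicts $t_{24}=R$, whereas
$t_{24}$ concentrates at $4R/3$. For $(8R,3R,2R)$ it concentrates at $3R$, and the
triangle $234$ is isosceles with the unequal side the \emph{longest}. In both cases
the violation is of the same order as the data.

The merging heights, on the other hand, define an exact ultrametric $\Theta-h_{ab}$.
They can be measured directly. For disjoint sets $A,B$ of replicas, with average
fields $\bar\phi_A,\bar\phi_B$, consider
\begin{equation}\label{eq:ward}
W_{AB}=\frac{|A||B|}{|A|+|B|}\;L^{-d}\!\int d^dx\,(\bar\phi_A-\bar\phi_B)^2
-\text{(mean)} .
\end{equation}
The subtracted mean is the same for all $A,B$. Ward's clustering \cite{Wa} starts
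from singletons and repeatedly merges the two clusters with the smallest $W_{AB}$.

\begin{corollary}\label{co:ward}
There is $c>0$ such that, whenever $\|Y-Y_G(h)\|<cg$, Ward's clustering reproduces
the genealogical tree of $h$. At each merger, $-W_{AB}$ differs from the
corresponding height by at most $\|Y-Y_G(h)\|$.
\end{corollary}

\begin{proof}
We have $-W_{AB}=w_{AB}\tp Yw_{AB}$, where $w_{AB}$ is the unit vector along
$\mathbf 1_A/|A|-\mathbf 1_B/|B|$. Suppose the first $k-1$ mergers are correct.
Every candidate $w_{AB}$ is then constant on the current clusters, and so lies in
the kernel of $\Pi_{(k-1)}$. On this kernel the top eigenvalue of $Y_G(h)$ is
$h_{e_k}$, with a gap of at least $g$. Its eigenvector is the $w_{AB}$ of the
correct merger. The finitely many other candidates are not parallel to it, so they
satisfy $w\tp Y_G(h)w\le h_{e_k}-2cg$ for a fixed $c$. A perturbation of norm less
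than $cg$ cannot change the winner.
\end{proof}

\begin{lesson}
Close replicas of a massless field sit on a tree, and $n-1$ heights determine all
$n(n-1)/2$ distances. The heights are ultrametric. The mean square displacements
are not, because each branch runs at a speed set by its number of descendants.
\end{lesson}

\section{A route through graph Laplacians}\label{sec:proof}

The difficulty in proving these results is that the eigenvalues of $Y$ have
exponentially different costs. An approximation to the cost of the largest one can
easily exceed the whole cost of the next. We therefore keep the exact function $I$,
and expand around the exact constrained minimum.

\paragraph{The cost function.}
For $\alpha=1$ we have $v_j(s)\asymp1/(j+s)$, so $K''(s)\asymp1/(1+s)$. The map
$\lambda\mapsto\lambda-\lambda/(1+2\lambda s)$ is $1$-Lipschitz on $\lambda\geq0$,
and $\sum|\lambda_j-1/j|<\infty$. Hence
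\begin{equation}
K'(s)=\sum_j\Big(\frac1j-\frac1{j+2s}\Big)+O(1)=\log(1+s)+O(1).
\end{equation}
It follows that $1+s(y)\asymp e^y$ for $y\ge0$, and that
$I'(y)\asymp I''(y)\asymp e^y$ for $y\ge1$. Choose a $C^2$ function $f$ with
\begin{equation}
f=I\ \text{ on }[1,\infty),\qquad f'(y)\asymp f''(y)\asymp e^y\ \text{ on all of }
\mathbb R .
\end{equation}
To construct it, continue $I''$ to $y<1$ as a positive continuous function,
proportional to $e^y$ near $-\infty$, whose integral over $(-\infty,1]$ is $I'(1)$.
Then $f-I$ is bounded. With $F(Y)=\Tr f(Y)$, \eqref{eq:logP} becomes
\begin{equation}\label{eq:PF}
|\log\cP(Y)+F(Y)|\le C(1+\|Y\|).
\end{equation}

The gradient of $F$ is $f'(Y)$. In an eigenbasis of $Y$ its Hessian is given by the
Daleckii--Krein formula \cite{Bh},
\begin{equation}\label{eq:hess}
\nabla^2F(Y)[E,E]=\sum_{k,l}\frac{f'(y_k)-f'(y_l)}{y_k-y_l}\,E_{kl}^2 ,
\end{equation}
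where the quotient means $f''(y_k)$ if $y_k=y_l$. Since $f''\asymp e^y$ and
$(1-e^{-x})/x\ge1/(1+x)$ for $x>0$,
\begin{equation}\label{eq:dd}
\frac{f'(y_k)-f'(y_l)}{y_k-y_l}\ge
c\,\max\left\{\frac{e^{\max(y_k,y_l)}}{1+|y_k-y_l|},\;e^{\min(y_k,y_l)}\right\}.
\end{equation}
In particular $F$ is strictly convex.

Suppose that $u_e\tp Yu_e\ge t_e$ along a spanning tree. The operator
$\|Y_+\|\Id-Y$ is positive semidefinite, and its diagonal elements in the basis
$u_e$ are at most $\|Y_+\|+|t_e|$. Therefore
\begin{equation}\label{eq:coerc}
\|Y\|\le C\big(\|Y_+\|+\max_e|t_e|\big).
\end{equation}
So $F$ has a unique minimiser $\hat Y$ on each of the constraint sets of
Theorems~\ref{th:tree} and~\ref{th:graph}.

\paragraph{The minimum is close to a tree.}
At the minimiser, $f'(\hat Y)$ is a combination of the $u_eu_e\tp$, that is, a
weighted graph Laplacian. Roughly speaking, $\hat Y$ is the logarithm of a
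Laplacian, and this is where the tree comes from.

\begin{lemma}\label{le:lap}
Let $G$ be connected and suppose that
\begin{equation}\label{eq:KKT}
S:=f'(\hat Y)=\sum_{e\in G}\mu_e\,u_eu_e\tp,\qquad\mu_e\ge0 .
\end{equation}
Let $G'$ be a spanning tree of maximal total weight, with edges $e_1,\dots,e_m$ in
decreasing order of $\mu_e$. Let $y_1\ge\dots\ge y_m$ be the eigenvalues of
$\hat Y$, and put $\hat h_{e_k}=y_k$ and $g_k=y_k-y_{k+1}$. Then
\begin{equation}
\|\hat Y-Y_{G'}(\hat h)\|\le C\sum_{k<m}g_ke^{-g_k}.
\end{equation}
In particular, the left side is bounded by a constant.
\end{lemma}

\begin{proof}
For an edge $e\notin G'$, the vector $u_e$ is a signed sum of the vectors along the
path in $G'$ joining its ends. By maximality, each edge of this path has weight at
least $\mu_e$. This has two consequences.

First, $S'\le S\le CS'$, where $S'=\sum_k\mu_{e_k}u_{e_k}u_{e_k}\tp$. The $u_{e_k}$
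form one of finitely many bases of $V$. By the min--max principle, the $k$-th
eigenvalue of $S$ then satisfies $\mu_{e_k}\asymp f'(y_k)\asymp e^{y_k}$.

Second, if $\mu_e>\mu_{e_{k+1}}$ then $u_e$ lies in the range of $\Pi_{(k)}$. Hence
$\|(\Id-\Pi_{(k)})S\|\le C\mu_{e_{k+1}}$.

Let $P_k$ project on the first $k$ vectors of an ordered eigenbasis of $\hat Y$. As
in the argument of Davis and Kahan \cite{DK},
\begin{equation}
\|(\Id-\Pi_{(k)})P_k\|\le\|(\Id-\Pi_{(k)})S\|\,\|S^{-1}P_k\|\le Ce^{-g_k}.
\end{equation}
The two projectors have the same rank, so
$\|P_k-\Pi_{(k)}\|^2=2\|(\Id-\Pi_{(k)})P_k\|^2$. Finally, by \eqref{eq:YG2},
$\hat Y-Y_{G'}(\hat h)=\sum_{k<m}g_k(P_k-\Pi_{(k)})$.
\end{proof}

\paragraph{Fluctuations around the minimum.}

\begin{lemma}\label{le:conc}
Let $\cA$ be a convex set of matrices, $\hat Y\in\cA$, and $\|\hat Y\|\le CT$ with
$T\ge1$. Suppose that
\begin{enumerate}
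\item[(a)] $F(\hat Y+E)-F(\hat Y)\ge\kappa\|E\|^2$ whenever $\hat Y+E\in\cA$ and
$\|E\|\le1$;
\item[(b)] for each $r\le1$, $\cA$ contains a ball of radius $r$ in its affine hull,
within distance $Cr$ of $\hat Y$.
\end{enumerate}
Then, for $0<\varepsilon\le1$, the law conditioned on $\cA$ satisfies
$\Prob(\|Y-\hat Y\|>\varepsilon)\le\exp(CT-\kappa\varepsilon^2/2)$.
\end{lemma}

\begin{proof}
Near $\hat Y$ we have $\|\nabla F\|\le e^{CT}$. Take a ball as in (b) with
$r=e^{-C'T}$ and $C'$ large. On it $F\le F(\hat Y)+1$, so \eqref{eq:PF} gives
$\int_\cA\cP\ge e^{-F(\hat Y)-CT}$.

By convexity and (a), $F(\hat Y+E)-F(\hat Y)\ge\kappa\varepsilon\|E\|$ on $\cA$
whenever $\|E\|\ge\varepsilon$. The probability is therefore at most
\begin{equation*}
e^{CT}\int_{\|E\|>\varepsilon}e^{(C_1-\kappa\varepsilon)\|E\|}\,dE
\end{equation*}
for a constant $C_1$. If $\kappa\varepsilon\ge2(C_1+1)$, the integrand is at most
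$e^{-\kappa\varepsilon^2/2-\|E\|}$, and the claim follows. Otherwise
$\kappa\varepsilon^2/2\le C_1+1$, and the claim is trivial after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
Let $\cA=\{Y:u_e\tp Yu_e=t_e,\ e\in G\}$, and let $\hat Y$ minimise $F$ on it.
Lagrange multipliers give \eqref{eq:KKT}. The $\mu_e$ are positive because
$f'(\hat Y)>0$ and the $u_e$ form a basis.

Apply Lemma~\ref{le:lap} with $G'=G$, and put $\rho=\sum_kg_ke^{-g_k}\le C$. Taking
matrix elements along the $u_e$ gives $|\Phi(\hat h)-t|\le C\rho$.
Lemma~\ref{le:Phi} then gives
\begin{equation}
|\hat h-h|\le C\rho,\qquad\|\hat Y-Y_G(h)\|\le C\rho .
\end{equation}
The first inequality implies $g_k\ge g-C$ for all $k$, and hence
$\rho\le C(1+g)e^{-g}$. It also implies $y_{m-1}\ge h_*-C$ and $\|\hat Y\|\le CT$.

It remains to check (a), since (b) is clear. Let $E$ be tangent to $\cA$, and
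consider the Hessian at any point within distance $1$ of $\hat Y$. The eigenvalues
there differ from the $y_k$ by at most $1$. By \eqref{eq:dd}, every coefficient in
\eqref{eq:hess} other than the one with $k=l=m$ is at least $c\,e^{h_*}/T$.

The constraints control the remaining component. Let $z$ be the last unit
eigenvector, and write $E=E_{mm}zz\tp+E'$. From $u_e\tp Eu_e=0$ we get
$|E_{mm}|(u_e\cdot z)^2\le\|E'\|$ for each $e\in G$. Since the $u_e$ span $V$, we
have $\max_e(u_e\cdot z)^2\ge c$, and so $\|E\|\le C\|E'\|$.

The first derivative of $F$ along $\cA$ vanishes at $\hat Y$. Thus (a) holds with
$\kappa=c\,e^{h_*}/T$, and Lemma~\ref{le:conc} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
Let $\cA=\{Y:u_e\tp Yu_e\ge\tau_e,\ e\in G\}$, and let $\hat Y$ minimise $F$ on it.
The Karush--Kuhn--Tucker conditions give \eqref{eq:KKT}. Lemma~\ref{le:lap} then
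provides $G'$ and $h=\hat h$ with $\|\hat Y-Y_{G'}(h)\|\le C$.

Since $T\Id\in\cA$, we have $F(\hat Y)\le mf(T)$, and so $y_1\le T+C$. The
proximities of $Y_{G'}(h)$ along $G'$ are at least $(1-1/n)T-C$. By
\eqref{eq:hlow},
\begin{equation*}
y_m\ge\tfrac n2\big(1-\tfrac1n\big)T-\big(\tfrac n2-1\big)T-C=\tfrac12T-C .
\end{equation*}
Hence $\|\hat Y\|\le CT$. By \eqref{eq:dd}, the Hessian is at least
$c\,e^{T/2}\|E\|^2$ within distance $1$ of $\hat Y$. The derivative of $F$ at
$\hat Y$ is non-negative in every direction pointing into $\cA$, so (a) holds with
$\kappa=c\,e^{T/2}$. The ball of radius $r$ centred at $\hat Y+r\Id$ lies in $\cA$,
which gives (b). Apply Lemma~\ref{le:conc} with $\varepsilon=1$.
\end{proof}

\begin{lesson}
Scale invariance makes the cost of an eigenvalue exponential. The most likely
configuration is then essentially the logarithm of a graph Laplacian, which is
always within a bounded distance of a tree.
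\end{lesson}

\section{Turning on a mass}

\emph{How much of this survives for $0<\Delta<d/4$?} The exponential cost becomes a
power, with exponent
\begin{equation}
p=\frac1{1-\alpha}=\frac d{2\Delta}>2 .
\end{equation}
We say that $Y/R$ \emph{concentrates} on a set if, for each $\varepsilon>0$, the
probability of being farther than $\varepsilon$ from it is at most
$e^{-c_\varepsilon R^p}$ for large $R$.

\begin{theorem}\label{th:mass}
Let $0<\Delta<d/4$, let $G$ be a tree on the replicas, and condition on
$t_e=R\tau_e$ for $e\in G$, with $\tau$ fixed. As $R\to\infty$, $Y/R$ concentrates
on the minimisers of $M(X)=\Tr X_+^p$ subject to $u_e\tp Xu_e=\tau_e$.

For $n=3$, with $t_{12}=R$ and $t_{23}=rR$, $r\le1$, the ratio $t_{13}/R$
concentrates on a single value $x(r)$, and
\begin{equation}\label{eq:thr}
x(r)=r\ \text{ for }r\le\tfrac14,\qquad
x(r)<r\ \text{ for }\tfrac14<r\le1,\qquad
x(1)=\frac4{1+3^{\,d/(d-2\Delta)}} .
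\end{equation}
\end{theorem}

\begin{proof}
Put $j=s^{1/\alpha}q$ in the sum defining $K'(s)$. Dominated convergence gives
\begin{equation}
K'(s)\sim s^{1/\alpha-1}\int_0^\infty\frac{2q^{-2\alpha}}{1+2q^{-\alpha}}\,dq
\qquad(s\to\infty),
\end{equation}
and the integral converges because $\frac12<\alpha<1$. Hence $I(y)\sim b\,y^p$ for
some $b>0$. By \eqref{eq:logP}, for every $\eta>0$ and all large $R$,
\begin{equation}
\big|\log\cP(RX)+bR^pM(X)\big|\le\eta R^p(1+\|X\|^p)\qquad\text{for all }X .
\end{equation}
Let $M_0$ be the constrained minimum. By \eqref{eq:coerc} and compactness,
$M-M_0\ge c'_\varepsilon(1+\|X\|^p)$ at all points of the constraint set farther
than $\varepsilon$ from the minimisers. Take $\eta$ small compared with
$bc'_\varepsilon$, and compare the integral over this region with the integral over
a small fixed ball around a minimiser. This proves the first claim.

For $n=3$, write $x=t_{13}/R$. In the orthonormal basis $u_{12}$,
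$(1,1,-2)/\sqrt6$,
\begin{equation}
X=\begin{pmatrix}1&(x-r)/\sqrt3\\[2pt] (x-r)/\sqrt3&(2x+2r-1)/3\end{pmatrix}.
\end{equation}
The function $M$ is convex and differentiable, so its gradient $pX_+^{p-1}$ is the
same at all minimisers. Thus $X_+$ is the same, and it is non-zero. Two minimisers
then differ by a matrix of rank at most one. Since $dX/dx$ has rank two, the
minimiser is unique.

The top eigenvalue of $X$ is at least $1$, so $M\ge1$. At $x=r$ the eigenvalues are
$1$ and $(4r-1)/3$. If $r\le\frac14$, this point has $M=1$ and is the minimiser. If
$r>\frac14$, then at $x=r$
\begin{equation*}
\frac{dM}{dx}=\frac{2p}3\Big(\frac{4r-1}3\Big)^{p-1}>0,
\end{equation*}
so the minimiser has $x<r$. For $r=1$ the eigenvalues are $x$ and $(4-x)/3$.
Setting the derivative of $x^p+((4-x)/3)^p$ to zero gives $4/x-1=3^{p/(p-1)}$,
which is the last formula in \eqref{eq:thr}.
\end{proof}

This makes the preference found in \cite{RS} precise. At leading order the triangle
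is exactly isosceles when $t_{23}\le t_{12}/4$. Otherwise the third side is longer
than both given sides, by an amount of order $R$.

There are two checks on \eqref{eq:thr}. As $\Delta\to0$, $x(1)\to1$, in agreement
with Corollary~\ref{co:um}(i). As $\Delta\to d/4$, $x(1)\to2/5$. This is the
conditional mean for three Gaussian variables with pairwise correlation
$(u_{12}\cdot u_{23})^2=1/4$, and so matches the Gaussian regime of \cite{RS}.

\begin{lesson}
For any mass with $0<\Delta<d/4$, however small, ultrametricity already fails at
three replicas. It holds precisely when the ratio of the two given proximities is at
most $1/4$, in every dimension.
\end{lesson}

\section{Outlook}

The analogy between de Sitter space and spin glasses is correct in predicting a
hierarchy. It needs amending on the relation between this hierarchy and the mean
square displacement. For a massless field the property that holds for every $n$ is
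the four-point condition \eqref{eq:4pt}, and the genealogy is measured by the
observables \eqref{eq:ward}. The latter give a concrete addition to the global
observables sought in \cite{DU}.

Only the spectrum \eqref{eq:spec} entered the proofs. The massless results
therefore apply also to linearised gravitons in dS$_4$, with the distance built
from the transverse traceless part of the metric perturbation. Each of the two
polarisations has the spectrum of a massless scalar, and repeating each $\lambda_j$
twice preserves \eqref{eq:spec} after a change of units. This distance is invariant
under linearised diffeomorphisms.

The scope of the results should be kept in mind. They concern free fields on a
fixed background. Like those of \cite{AD}, they describe replicas conditioned on
the rare event of being close; Section~\ref{sec:mat} shows that typical triangles
have no such preference. We have not constructed a decomposition into extreme
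states, and Theorem~\ref{th:tree} is informative only when $h_*$ is large compared
with $\log T$. The most interesting open question is the effect of interactions.
They break the $O(n-1)$ symmetry that we relied on, and we do not know whether the
factor $1/n_a$ in \eqref{eq:metric} is corrected or the tree is lost altogether.

\appendix
\section{The joint density}\label{app}

Here we prove Theorem~\ref{th:dens}. The argument holds for $Y$ defined by
\eqref{eq:Y} in any dimension $m\ge1$.

\paragraph{Tilting.}
Let $S=\operatorname{diag}(s_1,\dots,s_m)\ge0$, and reweight the law of the $\xi_j$
by $e^{\Tr SY-\Tr K(S)}$. The vectors $\sqrt{\lambda_j}\,\xi_j$ remain independent
Gaussians, now with covariances $\Gamma_j=\operatorname{diag}(v_j(s_k))$. The mean
of $Y$ becomes $K'(S)$. With $\sigma_{kl}$ as in \eqref{eq:sig}, define
$Z_{kl}=(Y-K'(S))_{kl}/\sigma_{kl}$ for $k\le l$. In the tilted law these variables
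are jointly distributed as
\begin{equation}\label{eq:Z}
Z_{kl}=\sum_j\sqrt{w_j^{kl}}\;\zeta_j^{kl},\qquad
w_j^{kl}=\frac{v_j(s_k)v_j(s_l)}{\sum_iv_i(s_k)v_i(s_l)} .
\end{equation}
Here $\zeta_j^{kk}=(1-\gamma_{jk}^2)/\sqrt2$ and
$\zeta_j^{kl}=-\gamma_{jk}\gamma_{jl}$, with independent standard normal
$\gamma_{jk}$. The vectors $\zeta_j$ are independent and identically distributed,
with zero mean and unit covariance. For each pair $kl$, the weights are
non-increasing in $j$, sum to one, and obey $w_j/w_1\ge(\lambda_j/\lambda_1)^2$.

\paragraph{Step 1: a uniform upper bound.}
Let $\chi_S(\omega)=\langle\exp(i\sum_{k\le l}\omega_{kl}Z_{kl})\rangle$. Let
$\Omega$ be the symmetric matrix with $\Omega_{kk}=\omega_{kk}/\sigma_{kk}$ and
$\Omega_{kl}=\omega_{kl}/2\sigma_{kl}$, and put
$M_j=\Gamma_j^{1/2}\Omega\,\Gamma_j^{1/2}$. Then
$|\chi_S|=\prod_j\det(1+4M_j^2)^{-1/4}$. For any single pair $kl$,
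\begin{equation}
\det(1+4M_j^2)\ge1+4\Tr M_j^2\ge1+2\omega_{kl}^2w_j^{kl}.
\end{equation}

For every integer $N$ there is $c_N>0$, independent of $S$, such that
$\prod_j(1+xw_j)\ge(1+c_Nx)^N$ for $x\ge0$. Indeed, if $w_1\ge1/2N$, each of the
first $N$ weights is at least $(\lambda_N/\lambda_1)^2/2N$. If $w_1<1/2N$, we can
form $N$ disjoint consecutive blocks, each with total weight in $[1/2N,1/N)$. Each
block contributes a factor of at least $1+x/2N$. Therefore
\begin{equation}\label{eq:chi}
|\chi_S(\omega)|\le\Big(1+2c_N\max_{k\le l}\omega_{kl}^2\Big)^{-N/4}.
\end{equation}

For $N>m(m+1)$ the right side is integrable. By Fourier inversion, $Z$ has a
continuous density $Q_S$, bounded uniformly in $S$. Moreover, if the laws of $Z$
converge weakly along a sequence of matrices $S$, the densities converge uniformly,
by \eqref{eq:chi} and dominated convergence. Taking $S=0$ shows that $\cP$ exists
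and is continuous. For every $S$,
\begin{equation}\label{eq:untilt}
\cP(Y)=e^{\Tr K(S)-\Tr SY}\,\frac{Q_S(Z)}{\prod_{k\le l}\sigma_{kl}} .
\end{equation}

\paragraph{Step 2: positivity.}
We claim that for every $A\ge0$,
\begin{equation}\label{eq:mono}
\cP(Y-A)\ge e^{-\Tr A/2\lambda_{m+1}}\,\cP(Y).
\end{equation}
Write $Y=Y'-W$, where $W=\sum_{j\le m+1}\lambda_j\xi_j\xi_j\tp$ and $Y'$ is
independent of $W$. Then $W=B\tp B$, where the $(m+1)\times m$ matrix $B$ has
density proportional to $\exp(-\frac12\Tr B\tp\Lambda^{-1}B)$, with
$\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_{m+1})$.

For $N\times m$ matrices, the polar decomposition $B=UW^{1/2}$ gives
$dB\propto(\det W)^{(N-m-1)/2}\,dW\,dU$, where $dU$ is the invariant measure on
matrices with $U\tp U=\Id$ \cite{Mu}. For $N=m+1$ the determinant drops out. On
$W>0$, the density of $W$ is thus
\begin{equation}
\varphi(W)\propto\int dU\,\exp\Big(-\tfrac12\Tr\big(W\,U\tp\Lambda^{-1}U\big)\Big).
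\end{equation}
Since $U\tp\Lambda^{-1}U\le\Id/\lambda_{m+1}$, we have
$\varphi(W+A)\ge e^{-\Tr A/2\lambda_{m+1}}\varphi(W)$. Averaging over $Y'$ gives
\eqref{eq:mono} for almost every $Y$, and then for all $Y$ by continuity.

Now fix $Y_0$. Choose $N$ so large that $\sum_{j\le N}\lambda_j\ge\|Y_0\|+2$, and
that the terms $j>N$ of \eqref{eq:Y} sum to a matrix of norm at most $1$ with
positive probability. Independently, $\sum_{j\le N}\lambda_j|\xi_j|^2\le1$ with
positive probability. On both events $Y\ge Y_0$. Hence $\cP$ is positive at some
$Y\ge Y_0$, and \eqref{eq:mono} gives $\cP(Y_0)>0$. By \eqref{eq:untilt}, every
$Q_S$ is strictly positive.

\paragraph{Step 3: a uniform lower bound at the mean.}
We show that $\inf_SQ_S(0)>0$. Given any sequence of matrices $S$, pass to a
subsequence along which each $s_k$ converges in $[0,\infty]$. Let $J$ be the set of
indices with a finite limit.

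If $k,l\in J$, the sequence $(\sqrt{w_j^{kl}})_j$ converges in $\ell^2$, because
$v_j\le\lambda_j$. The corresponding block of $Z$ converges in law to the tilted
variable \eqref{eq:Z} in dimension $|J|$. By Step 2 this has a positive continuous
density.

If $s_k\to\infty$, then $v_j(s_k)/v_1(s_k)\to1$ for each $j$, while
$v_j(s_l)/v_1(s_l)\ge\lambda_j/\lambda_1$ for any $l$. Since
$\sum\lambda_j=\infty$, Fatou's lemma gives
$1/w_1^{kl}=\sum_jw_j^{kl}/w_1^{kl}\to\infty$. So the largest weight tends to zero
for every entry outside the block. By the Lindeberg theorem, these entries converge
jointly to independent standard normal variables.

They are also asymptotically independent of the block. To see this, keep only the
terms $j\le N$ in the block, and only the terms $j>N$ in the other entries. The two
groups are then independent. The mean square error tends to zero if we take first
the limit along the subsequence, and then $N\to\infty$.

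The limiting law of $Z$ therefore has a positive continuous density. By Step 1,
$Q_S(0)$ has a positive limit along the subsequence, which proves the claim. If $J$
is empty, this limit is $(2\pi)^{-m(m+1)/4}$.

\paragraph{Step 4: conclusion.}
By rotation invariance we may take $Y$ diagonal. Choose $S=s(Y)$. Then
$\Tr SY-\Tr K(S)=\Tr I(Y)$, and by \eqref{eq:untilt} the middle expression in
\eqref{eq:dens} equals $Q_S(Z)$. Step 1 gives the upper bound.

If $Y\ge0$, then $K'(S)=Y$ and $Z=0$. Step 3 gives the lower bound and the stated
limit. A general $Y$ has the same $S$, $\Tr I$ and $\sigma_{kl}$ as $Y_+$. Applying
\eqref{eq:mono} to $Y_+$ with $A=Y_-$, and recalling that $m+1=n$, completes the
proof.\hfill$\square$

\end{document}
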